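\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\def\Q{\mathbb Q}
\def\Sym{\operatorname{Sym}}
\def\per{\operatorname{per}}
\def\zt{\zeta}
\def\zm{\zeta^{\mathfrak m}}
\def\etm{\eta^{\mathfrak m}}
\def\la{\lambda}
\def\ka{\kappa}
\def\om{\omega}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\RR{\mathcal R}
\def\W{\mathcal W}
\def\n{\mathfrak n}

\begin{document}
\title{Harmonic-Number Series, Schur Functions, and the Depth of
Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Hoffman evaluated in ordinary zeta values certain harmonic-number series
whose numerators are sums of hook Schur functions. We treat all Schur
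functions and all denominators of his type. If a partition has $r$ boxes
outside its first row and column, and the denominator has zeros of order at
most $b$, the series reduces to multiple zeta values of depth at most $r+b$.
For motivic multiple zeta values this bound is attained for every $r$ and $b$.
With Hoffman's denominator $(n+1)(n+2)$, the motivic depth is exactly $r+1$
for all partitions of size at least $3r+2$ other than columns, and it is at
least a fixed positive multiple of $r$ for all partitions.
\end{abstract}

\section{Introduction}
For a symmetric function $u$ with rational coefficients, put
$u[n]=u(1,\frac12,\dots,\frac1n)$. The power sums give the harmonic numbers
$p_i[n]=H_n^{(i)}$, so $u[n]$ can be any polynomial in
$H_n,H_n^{(2)},\dots$. We study the series
\begin{equation}\label{eta}
\eta_{b_1,\dots,b_q}(u)=\sum_{n=1}^\infty
\frac{u[n]}{n^{b_1}(n+1)^{b_2}\cdots(n+q-1)^{b_q}},
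\end{equation}
where the integers $b_i\ge0$ have sum at least 2. Each is a rational linear
combination of 1 and the multiple zeta values
\[
\zt(i_1,\dots,i_d)=\sum_{n_1>\dots>n_d\ge1}n_1^{-i_1}\cdots n_d^{-i_d}
\qquad(i_1\ge2),
\]
of weight $i_1+\dots+i_d$ and depth $d$. We ask how small the depth can be
made.

Proving and extending a conjecture of J. Choi \cite{C}, M. E. Hoffman
\cite[Theorem 1]{H} wrote $\eta_{0,1,1}(e_kh_l)$ as a combination of 1 and
ordinary zeta values. Here $e_k$ and $h_l$ are the elementary and complete
symmetric functions, which correspond to his polynomials $P_k$ and $Q_l$. He
did the same for $\eta_{1,1}$ and $\eta_{1,1,1}$. M. Kuba and A. Panholzer
\cite{KP} evaluated related series with binomial coefficients in the
denominator. K.-W. Chen \cite{Chen} expressed every series (\ref{eta}), and
its Hurwitz analogue, in multiple zeta values. His formulas expand $u$ in
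monomial quasi-symmetric functions, so the depth in them generally grows with
the degree of $u$. Further series of this kind are summed in \cite{CH}.

The products $e_kh_l$ span the same space as 1 and the Schur functions $s_\la$
of hook shape. For a nonempty partition $\la$ with $\ell(\la)$ parts, let
\[
r(\la)=|\la|-\la_1-\ell(\la)+1
\]
be the number of boxes outside its first row and column. Thus hooks are the
partitions with $r(\la)=0$.

\begin{thm}\label{upper}
Let $b=\max b_i$. Then $\eta_{b_1,\dots,b_q}(s_\la)$ is a rational linear
combination of 1 and multiple zeta values of depth at most $r(\la)+b$.
Likewise, if $v$ is any symmetric function of degree at most $r$, then
$\eta_{b_1,\dots,b_q}(ve_kh_l)$ reduces to depth at most $r+b$ for all $k$
and $l$.
\end{thm}

\begin{rem}
The case $r=0$, $b=1$ extends Hoffman's reduction to every squarefree
denominator in (\ref{eta}). For $r=0$ and the denominator $(n+1)^b$, the
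bound follows from the restricted sum formula of Eie, Liaw and Ong \cite{ELO}.
Some families of numerators beyond hooks can be summed as polynomials in zeta
values by classical hypergeometric theorems; see Chu \cite{Chu}.
\end{rem}

To discuss sharpness we use motivic multiple zeta values \cite{B}. Summing
(\ref{eta}) by partial fractions and telescoping gives a motivic lift
$\etm_{b_1,\dots,b_q}(u)$, defined in \S4, for which Theorem \ref{upper} also
holds. Its \emph{depth} is the least $d$ such that it is a combination of 1
and motivic multiple zeta values of depth at most $d$. The next three theorems
are unconditional statements about these lifts. They apply to the real sums if
the period map is injective, as is conjectured.

\begin{thm}\label{exact}
Let $r=r(\la)$.
\begin{enumerate}
\item[(a)] If $\la_1\ge2$ and $|\la|\ge3r+2$, then $\etm_{0,1,1}(s_\la)$ has
depth exactly $r+1$.
\item[(b)] If $b\ge2$, no part of $\la$ equals 1, and $|\la|\ge3r+2b-1$, then
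$\etm_{0,b}(s_\la)$ has depth exactly $r+b$.
\end{enumerate}
\end{thm}

Hoffman's theorem also has a converse.

\begin{thm}\label{converse}
Let $u$ be a nonnegative combination of Schur functions of degree $n\ge5$, for
instance a product of any number of elementary and complete symmetric
functions. Then $\etm_{0,1,1}(u)$ has depth at most 1 if and only if $u$ is a
linear combination of the $e_kh_l$.
\end{thm}

With no hypothesis on the partition, the bound of Theorem \ref{upper} is
still correct up to a constant factor.

\begin{thm}\label{linear}
There is an absolute constant $c>0$ such that, for every nonempty partition
$\la$,
\[
c\,r(\la)\le\operatorname{depth}\etm_{0,1,1}(s_\la)\le r(\la)+1 .
\]
\end{thm}

\begin{rem}
The element $\etm_{0,1,1}(s_\la)$ involves only weights at most $|\la|$, and
the Broadhurst--Kreimer conjecture \cite{BK} predicts that depth $(n+1)/3$
suffices in weight $n$. So Theorem \ref{exact}(a) covers the whole range in
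which that prediction allows depth $r+1$. We expect the depth to be
$\min\{r(\la)+1,\lfloor(|\la|+1)/3\rfloor\}$ whenever $\la_1\ge2$. We have not
proved this for $|\la|<3r+2$, and our proof of Theorem \ref{linear} does not
give a value of $c$.
\end{rem}

The upper bound comes from recognizing a generating function as a sum to which
Ohno's relation applies. The lower bounds come from the weight 3 part of the
motivic coaction. It acts on our series through an explicit operator $M$,
whose positivity properties are exposed by Lemma \ref{sites}.

\section{Symmetric functions}
We use the notation of \cite{M} for the ring $\Sym$, and allow infinite sums
of terms of increasing degree. The Hall inner product is
$\langle\ ,\ \rangle$, and $v^\perp$ is the adjoint of multiplication by $v$.
Put
\[
H(t)=\sum_{k\ge0}h_kt^k,\qquad E(t)=\sum_{k\ge0}e_kt^k,\qquad
T_n=\prod_{i=1}^nH(1/i).
\]
The Cauchy identity gives $\langle T_n,u\rangle=u[n]$.

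Let $F\mapsto F^\sharp$ be the homomorphism that multiplies $H(t)$ by
$(1+xt)/(1-yt)$, where $x,y$ are new variables of degree 1. Since the
coproduct is adjoint to the product,
\begin{equation}\label{sharp}
\langle F^\sharp,v\rangle=\sum_{k,l\ge0}x^ky^l\langle F,ve_kh_l\rangle
=\langle F,v\rangle+(x+y)\sum_{k,l\ge0}x^ky^l\langle F,vs_{(l+1,1^k)}\rangle .
\end{equation}
Let $\W_r$ be the span of the $ve_kh_l$ with $\deg v\le r$, and let
$\W_{-1}=0$.

\begin{lem}\label{hook}
Let $\la$ have $\ell\ge1$ parts, and let $\mu=(\la_2-1,\dots,\la_\ell-1)$, a
partition of $r=r(\la)$. Then
$s_\la-s_\mu s_{(\la_1,1^{\ell-1})}\in\W_{r-1}$. In particular
$s_\la\in\W_r$.
\end{lem}
\begin{proof}
Put $\nu=(\la_2,\dots,\la_\ell)$. Expanding the two Jacobi--Trudi determinants
along their first rows gives
$s_\la=\sum_i(-1)^ih_{\la_1+i}\,e_i^\perp s_\nu$ and
$s_\nu=\sum_j(-1)^je_{\ell-1+j}\,h_j^\perp s_\mu$. Hence
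\[
s_\la=\sum_{i,j,k\ge0}(-1)^{i+j+k}h_{\la_1+i+k}\,e_{\ell-1+j-i}\,
e_k^\perp h_j^\perp s_\mu .
\]
The terms with $j=k=0$ add up to $s_\mu s_{(\la_1,1^{\ell-1})}$, and the
others lie in $\W_{r-1}$.
\end{proof}

Write $[\ \cdot\ ]_+$ for the part of a Laurent series in $t$ with nonnegative
exponents. For $a=\sum a_it^i\in\Sym[[t]]$ define
\begin{equation}\label{M}
Ma=\left[\left(\frac{a_1+h_1a_0}{t^2}-\frac{2a_0}{t^3}\right)H(t)
+\left(\frac{p_2}t-\frac{h_1}{t^2}\right)a\right]_+ ,
\end{equation}
and put $a^{(j)}=M^j[H(t)/t^2]_+$. The coefficient $a^{(j)}_i$ is homogeneous
of degree $3j+i+2$.

We compute $M$ under a specialization. Take \emph{sites} $1,\dots,m$ with
weights $w_1,\dots,w_m$. Each is either a \emph{row site}, with factor
$(1-w_lt)^{-1}$, or a \emph{column site}, with factor $1+w_lt$. For
$0\le c\le m$ let $K_c$ be the product of the factors of the first $c$ sites,
and specialize $H(t)$ to $K_m$. Put
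\[
L_c=\sum_{l\le c}w_l,\quad R_c=\sum_{l>c}w_l,\quad
L'_c=\sum_{l\le c}\pm w_l^2,\quad R'_c=\sum_{l>c}\pm w_l^2,
\]
with the sign $+$ for row sites and $-$ for column sites. Then $h_1=L_c+R_c$
and $p_2=L'_c+R'_c$. Let $(l^-,l^+)$ be $(l-1,l)$ for a row site and $(l,l-1)$
for a column site.

\begin{lem}\label{sites}
We have $a^{(0)}=\sum_lw_lR_{l^-}K_{l^+}$ and
$MK_c=\sum_lw_l\gamma_{c,l}K_{l^+}$, where
\[
\gamma_{c,l}=\begin{cases}LR+L_cR-R',&l>c,\\ LR+LR_c+L',&l\le c,\end{cases}
\]
and $L,R,L',R'$ are taken with subscript $l^-$.
\end{lem}
\begin{proof}
For any power series $G$,
\[
[(1+wt)G/t^{k+1}]_+=(1+wt)[G/t^{k+1}]_++w\,[t^k]G .
\]
So the series $F_l=K_l\,[K_c/(K_lt^{k+1})]_+$ satisfy
$F_{l-1}-F_l=w_lK_{l^+}\,[t^k](K_c/K_{l^-})$ for $1\le l\le c$. As $F_c=0$,
\[
[K_c/t^{k+1}]_+=\sum_{l\le c}w_lK_{l^+}\,[t^k](K_c/K_{l^-}).
\]
The case $c=m$, $k=1$ is the first assertion. Now apply this identity to each
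term of (\ref{M}), with $a=K_c$, $a_0=1$ and $a_1=L_c$. The coefficient of
$w_lK_{l^+}$ is $(L_c+h_1)R-(R^2+R')$, to which $p_2-h_1(L_c-L)$ is added when
$l\le c$. This equals $\gamma_{c,l}$.
\end{proof}

We shall always make the first site a row site and the last a column site.
Then only the $K_c$ with $1\le c<m$ occur, and for these
$\gamma_{c,1}=\gamma_{c,m}=0$.

\section{Multiple zeta values}
Let $\mathcal H$ be the weight-graded algebra of motivic multiple zeta values
$\zm(I)$, with period map $\per\zm(I)=\zt(I)$ \cite{B}. Let $\D_d$ be the span
of 1 and the values of depth at most $d$. It is a graded subspace, and
$\D_0=\Q$. We identify $(i_1,\dots,i_d)$ with the word
$A^{i_1-1}B\cdots A^{i_d-1}B$ in noncommuting letters. Shuffle regularization
extends $\zm$ to all words, and sends words with $d$ letters $B$ into $\D_d$.

Let $\tau$ be the antiautomorphism exchanging $A$ and $B$, and let $\sigma$ be
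the automorphism with $\sigma A=A$ and $\sigma B=(1-yA)^{-1}B$.

\begin{thm*}[Ohno's relation \cite{O}]
If a word $w$ starts with $A$ and ends with $B$, then
$\zm(\sigma w)=\zm(\sigma\tau w)$.
\end{thm*}

Ohno proved this for real values. It is a formal consequence of duality and
the regularized double shuffle relations \cite{IKZ}, and these hold in
$\mathcal H$ \cite{B,So}.

We also need the weight 3 case of the coaction formula of Goncharov \cite{G}
and Brown \cite[\S3.1]{B}. Define coefficients $\psi(w)$ by
\[
\psi=\sum_w\psi(w)w=AAB-2ABA+BAA+ABB-2BAB+BBA .
\]

\begin{thm*}[Coaction formula]
There is a linear map $D:\mathcal H\to\mathcal H$ such that
\[
D\zm(w)=\sum_{w=w_1w_2w_3}\epsilon\,\psi(w_2)\,\zm(w_1w_3).
\]
Here $\epsilon=1$ if the left and right neighbors of $w_2$ in $BwA$ are $B$
and $A$ respectively, $\epsilon=-1$ if they are $A$ and $B$, and $\epsilon=0$
otherwise.
\end{thm*}

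Thus $D$ lowers weight by 3 and maps $\D_d$ into $\D_{d-1}$. Consequently
\begin{equation}\label{kill}
D^j\text{ kills every element of $\D_j$ of weight greater than $3j$.}
\end{equation}

For $i\ge2$ let $Z_i=\sum\zm(i,i_1,\dots,i_d)h_{i_1}\cdots h_{i_d}$, summed
over all compositions including the empty one. Then
$\per Z_i=\sum_{n\ge1}T_{n-1}/n^i$, and all Schur coefficients of this series
are positive. Put $Z(a)=\sum_{i\ge0}a_iZ_{i+2}$ whenever this sum is finite in
each degree.

\begin{prop}\label{DZ}
$DZ(a)=a_1+h_1a_0+Z(Ma)$.
\end{prop}
\begin{proof}
Let $\Phi=\sum_w\zm(w)w$. The coaction formula says that
$D\Phi=\psi\Phi+\partial\Phi$, where $\partial$ is the derivation with
$\partial A=0$ and $\partial B=[B,\psi]$. Let words act on the free
$\Sym$-module with basis $v_0,v_1,\dots$ by
\[
Av_0=0,\qquad Av_i=v_{i+1}\ \ (i\ge1),\qquad Bv_i=h_iv_1\ \ (i\ge0).
\]
Then $\Phi v_0\equiv v_0+\sum_{i\ge2}Z_iv_i$ modulo $v_1$. From
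$BA^{i-1}B=h_iB$ we get $\psi B=g(A)B$ and $B\psi=Bg(A)$, where
$g(z)=h_1z^2-p_2z+h_3-h_1h_2$. So $\partial\Phi$ acts as $[\Phi,g(A)]$, and
\[
D\Phi v_0=(\psi+p_2A-h_1A^2)\Phi v_0 .
\]
Modulo $v_1$, the operator in parentheses sends $v_0$ to $v_3+h_1v_2$, and for
$i\ge1$ it sends $v_i$ to
\[
h_iv_3+(h_1h_i-2h_{i+1})v_2+p_2v_{i+1}-h_1v_{i+2}.
\]
This vanishes for $i=1$. Now apply the linear form that kills $v_0,v_1$ and
sends $v_{i+2}$ to $a_i$.
\end{proof}

\section{$H$-functions and reduction of depth}
We first lift the maps (\ref{eta}), which Hoffman calls $H$-functions, to
$\mathcal H$. Let $\RR_b$ be the space of $g\in\Q(z)$ that are $O(z^{-2})$ at
infinity and whose poles lie in $\{0,-1,-2,\dots\}$ and have order at most
$b$. A basis consists of the $z^{-i}$ with $2\le i\le b$, together with the
differences $f(z)-f(z+1)$ for $f=(z+j)^{-i}$, $j\ge0$, $1\le i\le b$. Define a
linear map $S$ on $\bigcup_b\RR_b$, by recursion on the degree in $\Sym$,
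through
\begin{equation}\label{S}
S(z^{-i})=Z_i,\qquad
S\bigl(f(z)-f(z+1)\bigr)=f(1)+\sum_{k\ge1}h_kS\bigl(z^{-k}f(z+1)\bigr).
\end{equation}
Summation by parts shows that $\per S(g)=\sum_{n\ge1}T_{n-1}g(n)$. We extend
$S$ linearly to series with coefficients in $\bigcup_b\RR_b$, and set
\[
\etm_{b_1,\dots,b_q}(u)=\left\langle
S\left(\frac{H(1/z)}{z^{b_1}\cdots(z+q-1)^{b_q}}\right),u\right\rangle .
\]
Its period is (\ref{eta}). We extend $S^\sharp:g\mapsto S(g)^\sharp$ in the
same way, linearly over $\Sym[[x,y]]$, always expanding in powers of $y$.

Let $\F_d$ be the space of series $F$ such that
$\langle F,v\rangle\in\D_{r+d}[[x,y]]$ for all $r$ and all $v$ of degree $r$.
It is a $\Q[[x,y]]$-module, and $h_k\F_{d+k}\subset\F_d$.

\begin{prop}\label{key}
For $i\ge1$ we have $S^\sharp\bigl(z^{-i}(z-y)^{-1}\bigr)\in\F_i$.
\end{prop}
\begin{proof}
Put $C=\sum_{k\ge1}h_kA^{k-1}B$, so that $Z_j=\zm(A^{j-1}B(1-C)^{-1})$. From
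the definition of $\sharp$,
\[
C^\sharp=(1-yA)^{-1}\bigl((x+y)B+(1+xA)C\bigr)
=\sigma\bigl((x+y)B+(1+xA)C\bigr).
\]
The series in question is $\sum_ky^kZ^\sharp_{i+k+1}$. It therefore equals
$\zm(\sigma W)$, where
\[
W=A^iB\bigl(1-(x+y)B-(1+xA)C\bigr)^{-1}.
\]
The words multiplying $h_k$ in $(1+xA)C$ have at most $k$ letters $A$. So in
the part of $W$ of degree $r$ in $\Sym$, every word has at most $r+i$ letters
$A$. The corresponding words of $\sigma\tau W$ have at most $r+i$ letters $B$,
and Ohno's relation finishes the proof.
\end{proof}

\begin{rem}
The identity $\zm(\sigma W)=\zm(\sigma\tau W)$ is explicit. For $i=1$ and
$r=0$ it gives \cite[Theorem 4]{H}. For $i=r=1$, with
$c_n=1/((n-y)(n-x-y))$, it reads
\[
\sum_{n\ge1}\frac{H_{n-1}}{n(n-y)}\prod_{j<n}\frac{j+x}{j-y}
=\sum_{n\ge1}\frac{c_n}{n-x-y}+x\sum_{n>m\ge1}c_nc_m .
\]
\end{rem}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $g\in\Q(z)$ vanish at infinity and have poles of order at most $b$, all at
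nonpositive integers. Then
\[
(H^\sharp(1/z)-1)g=(x+y)\frac{g}{z-y}
+\sum_{k\ge1}h_k\frac{(z+x)g}{z^k(z-y)} .
\]
Call the fractions on the right $g_0,g_1,\dots$; each is $O(z^{-2})$. The
polar parts of $g_k$ at $-1,-2,\dots$ have coefficients in $\Q[[x,y]]$. Their
sum, corrected by a multiple of $1/z$, is an element $\tilde g_k$ of
$\RR_b[[x,y]]$. The product $z^{b+k}(z-y)(g_k-\tilde g_k)$ is a polynomial in
$z$ of degree less than $b+k$. Hence $g_k-\tilde g_k$ is a
$\Q[[x,y]]$-combination of the $z^{-i}(z-y)^{-1}$ with $1\le i\le b+k$. By
Proposition \ref{key},
\begin{equation}\label{step}
S^\sharp\bigl((H^\sharp(1/z)-1)g\bigr)\equiv
(x+y)S^\sharp(\tilde g_0)+\sum_{k\ge1}h_kS^\sharp(\tilde g_k)\pmod{\F_b}.
\end{equation}

We claim that $S^\sharp(\RR_b)\subset\F_b$. For the basis elements
$z^{-i}=(z^{1-i}-yz^{-i})/(z-y)$ this is Proposition \ref{key}. For the
differences it follows from (\ref{S}) and (\ref{step}) by induction on the
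total degree, because $x+y$ and the $h_k$ have positive degree.

A second use of (\ref{step}) now gives $S^\sharp(H^\sharp(1/z)g)\in\F_b$ for
$g\in\RR_b$. By (\ref{sharp}), $\etm_{b_1,\dots,b_q}$ maps $\W_r$ into
$\D_{r+b}$. Apply Lemma \ref{hook} and take periods.
\end{proof}

For the lower bounds we isolate the part of highest weight.

\begin{prop}\label{top}
Let $u$ be homogeneous of degree $n\ge1$. Then
$\etm_{0,b}(u)=\langle Z_b,u\rangle$. The element $\etm_{0,1,1}(u)$ has
weights at most $n$, and its part of weight $n$ is
$\langle Z(a^{(0)}),u\rangle$. If it has depth at most $j$, where $3j<n$, then
$\langle Z(a^{(j)}),u\rangle=0$.
\end{prop}
\begin{proof}
By (\ref{S}), $S(H(1/z)f(z+1))=S(f)-f(1)$ for $f\in\RR_b$. This gives the
first assertion, and shows that $\etm_{0,1,1}(u)=\langle Y,u\rangle$ with
$Y=S(1/(z(z+1)))$. Taking $f=1/z$ in (\ref{S}) gives
\begin{equation}\label{Y}
Y=1+\sum_{k\ge1}h_kS\left(\frac1{z^k(z+1)}\right).
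\end{equation}
By partial fractions and $H(-1)E(1)=1$, this becomes
\[
Y=E(1)\Bigl(1+\sum_{2\le i\le k}(-1)^{k-i}h_kZ_i\Bigr).
\]
The statement on weights follows. The last assertion comes from
(\ref{kill}) and Proposition \ref{DZ}.
\end{proof}

\section{Lower bounds for the depth}
\subsection{Depth 1}
\begin{proof}[Proof of Theorem \ref{converse}]
One direction was proved in \S4. For the other, (\ref{M}) gives
\[
a^{(1)}_{i-2}=(h_3h_i-h_1h_{i+2})+h_1(h_2h_i-h_1h_{i+1})\qquad(i\ge2).
\]
By Pieri's rule these are all Schur positive, and
$a^{(1)}_0=2s_{(3,2)}+s_{(2,2,1)}$. A partition of $n\ge5$ that is not a hook
contains $(3,2)$ or $(2,2,1)$. If such a partition occurs in $u$, then
$\langle Z(a^{(1)}),u\rangle$ has positive period, and Proposition \ref{top}
excludes depth at most 1.
\end{proof}

\subsection{Partitions with a long first hook}
\begin{proof}[Proof of Theorem \ref{exact}]
In Lemma \ref{sites}, take a row site of weight $y$, then row sites whose
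weights are arbitrarily many of the variables of $\Sym$, then a column site of
weight $x$. This specialization is $\sharp$. Let $\n$ be the ideal generated
by the middle weights. For $1<l<m$ and $1\le c<m$ we have, modulo $\n$,
\[
K_c\equiv K_1=\frac1{1-yt},\qquad
\gamma_{c,l}\equiv\begin{cases}x^2+2xy,&l>c,\\ y^2+2xy,&l\le c.\end{cases}
\]
Thus $M^rK_1$ is a sum over sequences $l_1,\dots,l_r$ of middle sites. Modulo
$\n^{r+1}$ such a sequence contributes
\[
K_1w_{l_1}\cdots w_{l_r}(x^2+2xy)^p(y^2+2xy)^{r-p},
\]
where $p$ counts the strict ascents of $1,l_1,\dots,l_r$. The
Robinson--Schensted--Knuth correspondence, applied with the order of the sites
reversed, gives
\begin{equation}\label{lead}
M^rK_1\equiv K_1\sum_{|\mu|=r}\Theta_\mu s_\mu\pmod{\n^{r+1}},
\end{equation}
where
\[
\Theta_\mu=\sum_U(x^2+2xy)^{p(U)}(y^2+2xy)^{r-p(U)} .
\]
Here $U$ runs over the standard tableaux of shape $\mu$, $p(U)$ is one more
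than the number of descents of $U$, and $\Theta_\emptyset=1$.

Let $\Xi\in\mathcal H[[x,y]]$ be the reduction of $\sum_iy^iZ^\sharp_{i+2}$
modulo $\n$. Every coefficient of
\[
\per\Xi=\sum_{n\ge1}\frac1{n(n-y)}\prod_{j<n}\frac{j+x}{j-y}
\]
is positive. From now on $\ell$ and $\mu$ are as in Lemma \ref{hook}.

(a) By Lemma \ref{sites}, $a^{(0)}$ is $y(x+y)K_1$ plus a combination of the
$K_c$ with coefficients in $\n$. So $a^{(r)}\equiv y(x+y)M^rK_1$ modulo
$\n^{r+1}$. By (\ref{sharp}) and (\ref{lead}), $Z(a^{(r)})$ is orthogonal to
$\W_{r-1}$, and Lemma \ref{hook} gives
\[
\langle Z(a^{(r)}),s_\la\rangle=[x^{\ell-1}y^{\la_1-2}]\,\Theta_\mu\Xi .
\]
By Proposition \ref{top}, it is enough to find a monomial of $\Theta_\mu$ that
divides $x^{\ell-1}y^{\la_1-2}$. This is clear if $r=0$, so let $r\ge1$.

The term of $U$ contains $x^ky^{2r-k}$ for all $k$ with $p(U)\le k\le p(U)+r$.
The hypothesis says that $(\ell-1)+(\la_1-2)\ge2r$. It therefore suffices to
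find $U$ with
\[
r-\la_1+2\le p(U)\le\ell-1 .
\]
If $\la_1-2\ge r$, fill $\mu$ row by row, so that $p(U)=\ell(\mu)\le\ell-1$.
Otherwise $\ell-1\ge r$, and we fill $\mu$ column by column, so that
$p(U)=r-\mu_1+1\ge r-\la_1+2$.

(b) After the first site, insert a row site of weight $s$ and a column site of
weight $-s$. This changes neither $H(t)$ nor $M$, and now $K_2=K_1/(1-st)$.
Both new sites have $l^+=2$. To first order in $(s,\n)$, their joint
coefficient is $s(y^2-x^2)$ in $MK_2$, and zero in $MK_c$ for $c>2$. Hence
\[
M^jK_2\equiv\sum_{k=0}^js^k(y^2-x^2)^kM^{j-k}K_1\pmod{(s,\n)^{j+1}} .
\]
Take $j=r+b-1$ and compare the coefficients of $s^{b-2}$ and of $s^{b-1}$.
Since $t^{b-2}=(t^{b-2}-yt^{b-1})K_1$, we obtain
\[
M^jt^{b-2}\equiv-y(y^2-x^2)^{b-1}M^rK_1\pmod{\n^{r+1}} .
\]
The weight of $\etm_{0,b}(s_\la)$ is $|\la|+b>3j$, so as in (a),
\[
D^j\etm_{0,b}(s_\la)=
-[x^{\ell-1}y^{\la_1-2}]\,(y-x)^{b-1}(x+y)^{b-2}\Theta_\mu\Xi .
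\]
As $\la$ has no part 1, the lowest power of $x$ in $\Theta_\mu$ is
$x^{\ell(\mu)}=x^{\ell-1}$. The right side is therefore a negative multiple of
the coefficient of $x^0y^{|\la|-3r-2b+1}$ in $\Xi$, which is nonzero. Now use
(\ref{kill}).
\end{proof}

\subsection{General partitions}
When the first hook is short we use the asymptotic theory of characters. Let
$\Sym^\circ=(\Sym\otimes\mathbb C)/(h_1-1)$, filtered by degree, and let
$f^\ka$ be the number of standard tableaux of shape $\ka$. The formula
\[
\La_\ka(v)=\langle vh_1^{|\ka|-\deg v},s_\ka\rangle/f^\ka
\qquad\text{($v$ homogeneous)}
\]
defines a linear form on the elements of $\Sym^\circ$ of degree at most
$|\ka|$. Whenever the degrees permit,
\begin{equation}\label{LR}
v=\sum_{|\nu|=m}f^\nu\La_\nu(v)s_\nu,\qquad
\La_\ka(s_\nu v)=\sum_{\mu}c^\ka_{\nu\mu}\frac{f^{\mu}}{f^\ka}\La_{\mu}(v),
\end{equation}
where the $c^\ka_{\nu\mu}$ are Littlewood--Richardson coefficients. The
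weights in the second sum are nonnegative and add up to $\La_\ka(s_\nu)$.

The Thoma simplex is the compact set of pairs $\om=(\alpha,\beta)$ of
nonincreasing nonnegative sequences with $\sum(\alpha_i+\beta_i)\le1$, in the
product topology. Setting $p_k(\om)=\sum\alpha_i^k-\sum(-\beta_i)^k$ for
$k\ge2$ makes each $v\in\Sym^\circ$ a continuous function on it. We write
$\ka\to\om$ if $|\ka|\to\infty$ and the row and column lengths of $\ka$,
divided by $|\ka|$, tend to the $\alpha_i$ and $\beta_i$.

\begin{thm*}[Vershik--Kerov \cite{VK}; see also \cite{KOO}]
If $\ka\to\om$, then $\La_\ka(v)\to v(\om)$. The numbers $f^\nu s_\nu(\om)$
with $|\nu|=m$ form a probability distribution, under which the mean of
$|\La_\nu(v)-v(\om)|$ tends to 0 as $m\to\infty$.
\end{thm*}

Put $\xi_j=a_0^{(j)}$.

\begin{lem}\label{growth}
If $\alpha_1+\beta_1\le\frac23$, then
$\xi_j(\om)\ge\frac16\left(\frac14p_2(\om)^2+\frac1{162}\right)^j$.
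\end{lem}
\begin{proof}
By continuity we may assume that there are finitely many nonzero parameters
and that their sum is 1. Use Lemma \ref{sites} with row sites
$\alpha_1,\alpha_2,\dots$ followed by column sites $\dots,\beta_2,\beta_1$,
keeping $\alpha_1$ and $\beta_1$ even if they vanish. Write $p=p_2(\om)$. Each
$K_c$ has constant term 1, and $\xi_0=(1+p)/2\ge\frac16$. So it suffices to
show, for $1\le c<m$, that $\gamma_{c,l}\ge0$ and
\[
\Gamma:=\sum_lw_l\gamma_{c,l}\ge\frac{p^2}4+\frac1{162}.
\]
Reversing the sites and exchanging their types permutes the $\gamma_{c,l}$ and
changes the sign of $p$. So assume $p\ge0$.

For $1<l<m$ we have $R'\le\alpha_2R$ and $L'\ge\alpha_1^2-\beta_1L$, while
$L,L_c\ge\alpha_1$ and $R_c\ge\beta_1$. Hence
\[
\gamma_{c,l}\ge LR+\min\{(\alpha_1-\alpha_2)R,\ \alpha_1^2\}\ge0 .
\]
Let $g=\sum_{l>1}w_lR_{l^-}$. This is the value of $h_2$ on the sites
$2,\dots,m$, so $g=(1-2\alpha_1+p)/2$.

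Suppose $\alpha_1\le\frac12$. Since $p\le\alpha_1$, we get
$\Gamma\ge\alpha_1g\ge p^2/2$. The ordering of the sites also gives
$LR\ge s(1-s)/2$ for $L_{l-1}\le s\le L_l$. Therefore
\[
\Gamma\ge\frac12\int_{\alpha_1}^{1-\beta_1}s(1-s)\,ds\ge
\frac12\int_0^{1/3}s(1-s)\,ds=\frac7{324}.
\]
The average of these two bounds suffices.

Now suppose $\alpha_1=\frac12+s$ with $0\le s\le\frac16$. Both $R$ and
$\alpha_2$ are at most $1-\alpha_1$, so $\gamma_{c,l}\ge(\frac12+3s)R$. As
$p/2=g+s$,
\[
\Gamma-p^2/4\ge g/2+gs-g^2-s^2 .
\]
Moreover
$\frac1{18}\le\frac12(1-\alpha_1)(1-\alpha_1-\beta_1)\le g\le(1-\alpha_1)^2\le\frac14$.
The right side of the display is concave in $(g,s)$, and is at least
$\frac1{162}$ at the four corners of
$[\frac1{18},\frac14]\times[0,\frac16]$.
\end{proof}

Let $I$ be the $\Sym$-linear form on $\Sym[z]$ with $I(z^k)=h_{k+1}$, and
define
\begin{equation}\label{N}
Ng=(p_2z-h_1z^2)g+I(z^2g)+(h_1-2z)I(zg).
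\end{equation}
Comparison with (\ref{M}) shows that $a_i^{(j)}=I(z^{i+1}N^j1)$. Let $\chi_k$
be the Chebyshev polynomial with $\chi_k(\cos\vartheta)=\cos k\vartheta$. For
$\rho>1$ we have $|\chi_k|\le\rho^k$ on the ellipse
$\Omega_\rho=\{(s+s^{-1})/2:1\le|s|\le\rho\}$.

\begin{lem}\label{cheb}
For each $\rho>1$ there are a constant $C$ and an integer $K$ such that
$|\La_\nu(I(\chi_k))|\le C\rho^k$ whenever $|\nu|\ge K(k+1)$.
\end{lem}
\begin{proof}
Let $|\nu|=m+1$, and write $u^{\underline i}$ for a falling factorial.
Theorems 8.1 and 12.1 of \cite{OO}, written in Frobenius coordinates, give
\[
G(u):=\sum_{i=0}^{m+1}\La_\nu(h_i)\frac{(m+1)^{\underline i}}{u^{\underline i}}
=\prod_{j:\,\nu_j\ge j}\left(1+\frac{\nu_j+\nu'_j-2j+1}{u-\nu_j+j}\right).
\]
Choose $0<\ep<1$ so that the $2\ep$-neighborhood of $[0,1]$ lies in
$\Omega_\rho$. Let $s$ run over the curve at distance $\ep$ from $[0,1]$. The
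numerators in the product add up to $m+1$, so $|G(ms)|\le e^{2/\ep}$. Define a
linear form by $\pi_s(z^i)=(ms)^{\underline i}/m^{\underline i}$ for $i\le m$.
Taking residues,
\[
\La_\nu(I(\chi_k))=\frac m{m+1}\cdot\frac1{2\pi\sqrt{-1}}
\oint G(ms)\,\pi_s(\chi_k)\,ds .
\]

By the binomial theorem, modulo $t^{m+1}$,
\[
\sum_l\binom ml\pi_s\bigl((z-s)^l\bigr)t^l\equiv
(1-st)^{m(1-s)}\bigl(1+(1-s)t\bigr)^{ms}.
\]
The logarithm of the right side has no linear term. So that side has modulus
at most $\exp(C_1m|t|^2)$ for $|t|\le\frac14$, with $C_1$ absolute. Use
Cauchy's estimate on $|t|=\sqrt{l/m}$, together with $\binom ml\ge(m/l)^l$.
For $l\le k$ and $K$ large this gives
\[
|\pi_s((z-s)^l)|\le\bigl(e^{C_1}\sqrt{l/m}\bigr)^l\le(\ep/2)^l .
\]
The $l$th Taylor coefficient of $\chi_k$ at $s$ has modulus at most
$\rho^k\ep^{-l}$. Hence $|\pi_s(\chi_k)|\le2\rho^k$, and the lemma follows.
\end{proof}

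\begin{proof}[Proof of Theorem \ref{linear}]
The upper bound was proved in \S4. If $r(\la)\ge1$ the depth is at least 1,
because $\langle Z(a^{(0)}),s_\la\rangle$ has positive period. So if the lower
bound fails, there is a sequence of partitions $\la$ with $r(\la)\to\infty$
and depth $o(r(\la))$. Put $n=|\la|$. By Theorem \ref{exact}(a),
$n<3r(\la)+2$ eventually. After passing to a subsequence, $\la\to\om$ with
$\alpha_1+\beta_1\le\frac23$. Choose integers $d$, at least equal to the
depth, with $d\to\infty$ and $d=o(n)$.

For $0<\delta<\frac16$, let $\mathcal U_\delta$ be the set of $\ka\subset\la$
with $|\la|-|\ka|\le\delta n$. In what follows $n$ is large in terms of all
fixed parameters. We shall construct a combination of the $\xi_j$ with
$j\ge d$ on which all the $\La_\ka$, $\ka\in\mathcal U_\delta$, are close to
one nonzero number. Step 1 shows that this is incompatible with depth at most
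$d$.

\medskip\noindent\emph{Step 1. For fixed $\delta$ there are a constant
$c_0>0$ and weights $m_\ka\ge0$, independent of $j$ and with $m_\la=1$, such
that}
\begin{equation}\label{small}
\sum_{\ka\in\mathcal U_\delta}m_\ka\La_\ka(\xi_j)=O(8^je^{-c_0n})
\qquad(d\le j\le n/6).
\end{equation}

Write $F\preceq G$ if both $G-F$ and $G+F$ have nonnegative Schur
coefficients, and write $F_m$ for the part of $F$ of degree $m$. Let
$V=\per Z_3$. Since $h_k\preceq h_1^k$,
\[
V\preceq H(1)\sum_{k\ge1}k^{-3}\prod_{1<i<k}(1-h_1/i)^{-1}.
\]
The sum is a power series in $h_1$ that converges at $h_1=\frac32$.

The content formula for the character of a transposition gives
$\La_\ka(h_2)\le\frac12(1+\ka_1/|\ka|)$. Since $\la_1\le0.7n$, this is at most
$\frac89$ when $\ka\subset\la$ and $|\ka|\ge0.9n$. For $k\le n$ put
$l=\lfloor k/20\rfloor$. Then $h_k\preceq h_2^lh_1^{k-2l}$, and (\ref{LR})
gives $\La_\la(h_k)\le(8/9)^l$. Consequently there is $c_1>0$ with
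\begin{equation}\label{tame}
\La_\la(V_m)=O(e^{-c_1m})\qquad(m\le n).
\end{equation}

Let $\bar Y=\per Y=\sum_kT_{k-1}/(k(k+1))$. By (\ref{Y}),
$(1-h_1)\bar Y=1+\Psi$, where
\[
\Psi=\sum_{k\ge1}\frac{T_{k-1}}{k+1}\sum_{i\ge2}\frac{h_i}{k^i}
\]
is Schur positive. Using $h_{i+l}\preceq h_1^lh_i$ and $T_{k-1}H(1/k)=T_k$, we
find
\[
\Psi\preceq4h_1^2V,\qquad \per Z_2-\bar Y\preceq V,\qquad
\sum_{i\ge3}h_i\per Z_i\preceq8h_1^3V .
\]
By (\ref{N}), $N^j1$ is a signed sum of at most $8^j$ monomials in
$z,h_1,h_2,\dots$. Hence $a_i^{(j)}\preceq8^jh_1^{3j}h_{i+2}$.

Proposition \ref{top} gives $\langle Z(a^{(j)}),s_\la\rangle=0$. Take periods
and use the preceding bounds with (\ref{tame}). We find that
\[
\frac{\langle\xi_j\bar Y,s_\la\rangle}{f^\la}
=\sum_{m\le n-3j-2}\La_\la\bigl(\xi_j(1+\Psi)_m\bigr)
\]
is $O(8^je^{-c_1n/2})$. The terms with $m>\delta n$ contribute
$O(8^je^{-c_1\delta n})$. Applying (\ref{LR}) to the others gives
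(\ref{small}).

\medskip\noindent\emph{Step 2. An isolated eigenvalue.}
Let $N_\om$ and $I_\om$ be the specializations of $N$ and $I$ at $\om$. Let
$\mathcal X$ be the Banach algebra of series $\sum g_k\chi_k$ with norm
$\sum|g_k|\rho^{2k}$. Letting $\nu\to\om$ in Lemma \ref{cheb} gives
$|I_\om(\chi_k)|\le C\rho^k$. So $N_\om$ is bounded on $\mathcal X$, and it
differs by an operator of rank at most 2 from multiplication by
$p_2(\om)z-z^2$.

The spectrum of that multiplication operator lies in the image of
$\Omega_{\rho^2}$. This ellipse shrinks to $[-1,1]$ as $\rho\to1$. Fix $\rho$
so close to 1 that the image lies in the half-plane
\[
\operatorname{Re}X<X_1:=\tfrac14p_2(\om)^2+\tfrac1{200}.
\]
By the analytic Fredholm theorem, the resolvent of $N_\om$ is meromorphic on
$\operatorname{Re}X\ge X_1$, with finitely many poles there.

For large $X$,
\[
I_\om\bigl(z(X-N_\om)^{-1}1\bigr)=\sum_j\xi_j(\om)X^{-j-1}.
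\]
By Lemma \ref{growth} and Pringsheim's theorem, this function has a pole at
some real $X_0>X_1$. Let $\Pi$ be the spectral projection at $X_0$. For some
$i\ge0$, which we now fix, the residue
\[
\theta=I_\om(zN_\om^i\Pi1)
\]
is nonzero.

By Runge's theorem there is a polynomial $\phi(X)$ with $\phi(0)=0$, with
$|\phi(X_0)-1|<\frac1{10}$, and with $|\phi|<\frac1{10}$ on the rest of the
spectrum of $N_\om$. Put $P=\phi-\phi^2$ and
\[
G_k=X^i\sum_{l>k}\binom{2k+1}l\phi^l(1-\phi)^{2k+1-l}.
\]
Then $X^{k+1}$ divides $G_k$, and
\begin{equation}\label{diff}
G_k-G_{k-1}=\binom{2k-1}kX^i(2\phi-1)P^k .
\end{equation}
The spectral radius of $P(N_\om)$ is less than $\frac18$, and
$G_k(N_\om)\to N_\om^i\Pi$ by the holomorphic functional calculus. For a
polynomial $G$ put $\xi(G)=I(zG(N)1)\in\Sym^\circ$, so that $\xi(X^j)=\xi_j$.
We have shown that $\xi(G_k)(\om)\to\theta$.

\medskip\noindent\emph{Step 3. There is a constant $C'$ such that, for all
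small enough $\delta$,}
\begin{equation}\label{decay}
\bigl|\La_\ka\bigl(\xi(X^i(2\phi-1)P^k)\bigr)\bigr|\le C'6^{-k}
\qquad(\ka\in\mathcal U_\delta,\ k\le d).
\end{equation}

For $v\in\Sym^\circ$ and an integer $m\ge\deg v$, called the \emph{cost}, put
\[
\|v\|_m=\max_{\ka\in\mathcal U_{2\delta}}
\sum_{|\nu|=m}|\La_\nu(v)|\,f^\nu\La_\ka(s_\nu).
\]
The weights $f^\nu\La_\ka(s_\nu)$ have sum 1. Scalars are given cost 0.
Repeated use of (\ref{LR}) shows that
\begin{equation}\label{mult}
|\La_\ka(v_1\cdots v_J)|\le\prod_l\|v_l\|_{m_l}
\qquad\text{if $\ka\in\mathcal U_\delta$ and $\textstyle\sum_lm_l\le\delta n$.}
\end{equation}
For a fixed $v$, the Vershik--Kerov theorem makes $\|v-v(\om)\|_m$ as small as
we please. We first choose $m$ by its second assertion. We then take $\delta$
small and $n$ large, so that by its first assertion the finitely many
$\La_\ka(s_\nu)$ are close to $s_\nu(\om)$.

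Let $\E_{lk}\in\Sym^\circ$ be the coefficient of $\chi_l$ in
$(N-N_\om)\chi_k$. For $l\ge2$ it is $\frac12(p_2-p_2(\om))$ if $|l-k|=1$, and
zero otherwise. Given $\ep>0$, we can choose $K'$ and costs $m_{lk}$, with
$m_{lk}\le K'$ for $l\ge2$ and $m_{lk}\le K'(k+1)$ for $l\le1$, so that for
small $\delta$,
\[
|\E|:=\sup_k\rho^{-2k}\sum_l\rho^{2l}\|\E_{lk}\|_{m_{lk}}\le\ep .
\]
Indeed, Lemma \ref{cheb} bounds the entries with $l\le1$ by $O(\rho^k)$, which
suffices for large $k$. The preceding paragraph handles $p_2-p_2(\om)$ and the
finitely many remaining entries. For a matrix with scalar entries, $|\cdot|$
is the operator norm on $\mathcal X$.

Consider a product $Q_1\cdots Q_J$ in which each factor is either $\E$ or a
polynomial in $N_\om$. Let $e$ be its total degree in $\E$ and $N_\om$. Expand
$I(zQ_1\cdots Q_J1)$ as a sum over paths of matrix indices, starting at index
0. A factor raises the index by at most twice its degree. An entry of cost
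greater than $K'$ resets the index to 0 or 1, and its cost is bounded by a
constant times one more than the index it leaves. The last factor $I(z\chi_k)$
has cost $O(k+1)$ and norm $O(\rho^k)$, by Lemma \ref{cheb}. So each path has
total cost $O(e+1)$. If $e=O(d)$, this is less than $\delta n$, and
(\ref{mult}) gives
\begin{equation}\label{prod}
|\La_\ka(I(zQ_1\cdots Q_J1))|\le C''|Q_1|\cdots|Q_J| ,
\end{equation}
with $C''$ depending only on $\rho$.

Choose $k_0\ge1$ with $|P(N_\om)^{k_0}|\le8^{-k_0}$. The difference
$P(N)^{k_0}-P(N_\om)^{k_0}$ is a fixed linear combination of monomials in
$N_\om$ and $\E$, each containing $\E$. Choose $\ep$ so small that the
products of norms belonging to these terms add up to at most
$6^{-k_0}-8^{-k_0}$. Split $P(N)^k$ into blocks $P(N)^{k_0}$ and a bounded
remainder, expand each block in this way, and apply (\ref{prod}). This proves
(\ref{decay}). Decreasing $\delta$ does not increase any of the norms, so $C'$
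does not depend on $\delta$.

\medskip\noindent\emph{Step 4. The contradiction.}
By (\ref{diff}) and (\ref{decay}), for $k\le d$ and
$\ka\in\mathcal U_\delta$,
\[
|\La_\ka(\xi(G_d))-\La_\ka(\xi(G_k))|\le2C'(2/3)^k .
\]
Fix $k$ so that this bound and $|\xi(G_k)(\om)-\theta|$ are both less than
$|\theta|/6$. Then fix $\delta$ so small that $\La_\ka(\xi(G_k))$ is within
$|\theta|/6$ of $\xi(G_k)(\om)$ on $\mathcal U_\delta$. Every
$\La_\ka(\xi(G_d))$ is now within $|\theta|/2$ of $\theta$. Since $m_\ka\ge0$
and $m_\la=1$,
\[
\Bigl|\sum_{\ka\in\mathcal U_\delta}m_\ka\La_\ka(\xi(G_d))\Bigr|
\ge|\theta|/2 .
\]
But $G_d$ involves only powers $X^j$ with $d<j=O(d)$, and the absolute values
of its coefficients have sum $e^{O(d)}$. By (\ref{small}), the left side is at
most $e^{O(d)-c_0n}$. This tends to zero because $d=o(n)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK}
D. J. Broadhurst and D. Kreimer, Association of multiple zeta values with
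positive knots via Feynman diagrams up to 9 loops, \emph{Phys. Lett. B}
{\bf 393} (1997), 403-412.
\bibitem{B}
F. Brown, Mixed Tate motives over $\mathbb Z$, \emph{Ann. of Math.} {\bf 175}
(2012), 949-976.
\bibitem{CH}
S. Charlton and M. E. Hoffman, Truncated multiple zeta values, preprint
{\tt arXiv 2607.04960}, 2026.
\bibitem{Chen}
K.-W. Chen, Generalized harmonic number sums and quasi-symmetric functions,
{\tt arXiv 1812.06685}, 2018.
\bibitem{C}
J. Choi, Summation formulas involving binomial coefficients, harmonic numbers,
and generalized harmonic numbers, \emph{Abstr. Appl. Anal.} {\bf 2014},
art. 501906.
\bibitem{Chu}
W. Chu, Hypergeometric series and the Riemann zeta function, \emph{Acta
Arith.} {\bf 82} (1997), 103-118.
\bibitem{ELO}
M. Eie, W.-C. Liaw and Y. L. Ong, A restricted sum formula among multiple zeta
values, \emph{J. Number Theory} {\bf 129} (2009), 908-921.
\bibitem{G}
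A. B. Goncharov, Galois symmetries of fundamental groupoids and noncommutative
geometry, \emph{Duke Math. J.} {\bf 128} (2005), 209-284.
\bibitem{H}
M. E. Hoffman, Harmonic-number summation identities, symmetric functions, and
multiple zeta values, \emph{Ramanujan J.} {\bf 42} (2017), 501-526;
{\tt arXiv 1602.03198}.
\bibitem{IKZ}
K. Ihara, M. Kaneko and D. Zagier, Derivation and double shuffle relations for
multiple zeta values, \emph{Compos. Math.} {\bf 142} (2006), 307-338.
\bibitem{KOO}
S. Kerov, A. Okounkov and G. Olshanski, The boundary of the Young graph with
Jack edge multiplicities, \emph{Internat. Math. Res. Notices} {\bf 1998},
173-199.
\bibitem{KP}
M. Kuba and A. Panholzer, A note on harmonic number identities, Stirling
series and multiple zeta values, {\tt arXiv 1807.00711}, 2018.
\bibitem{M}
I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Clarendon Press, Oxford, 1995.
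\bibitem{O}
Y. Ohno, A generalization of the duality and sum formulas on the multiple zeta
values, \emph{J. Number Theory} {\bf 74} (1999), 39-43.
\bibitem{OO}
A. Okounkov and G. Olshanski, Shifted Schur functions, \emph{St. Petersburg
Math. J.} {\bf 9} (1998), 239-300.
\bibitem{So}
I. Soud\`eres, Motivic double shuffle, \emph{Int. J. Number Theory} {\bf 6}
(2010), 339-370.
\bibitem{VK}
A. M. Vershik and S. V. Kerov, Asymptotic theory of characters of the
symmetric group, \emph{Funct. Anal. Appl.} {\bf 15} (1981), 246-255.
\end{thebibliography}
\end{document}
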